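\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Sharp bounds for Feynman-Kac propagators]{Sharp time-uniform $L^p$ estimates for Feynman-Kac propagators with time-dependent reference measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eberle and Marinelli bounded the $L^p$ norms of a class of Feynman-Kac propagators by means of two weighted Poincar\'e inequalities, with constants $A_s$ and $B_s$. They require the speed $\lambda_s$ of the underlying Markov chain to grow with the time horizon. We show that the second inequality and the dependence on the horizon can both be removed: for every $1<p<\infty$, the condition $\lambda_s\ge\kappa A_s$ implies an $L^p$ bound depending only on $p$ and $\kappa$ if and only if $\kappa>p/2$. For $p/4\le\kappa\le p/2$ we find the exact order of growth of the worst-case norm in terms of $\int B_s/\lambda_s\,ds$. For $\kappa<p/4$ no bound in terms of this quantity exists.
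\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a weighted Poincar\'e inequality makes the Feynman-Kac propagators of Eberle and Marinelli \cite{EM} bounded on $L^p$ uniformly in time, and how fast their norms can grow when it does not. These norms control the error of sequential Markov Chain Monte Carlo methods, see \cite{EM2,Schw}.

The setting is that of \cite{EM}. A \emph{model} consists of a finite set $S$, probability measures $(\mu_t)_{t\ge0}$ on $S$ with full support that are continuously differentiable in $t$, a continuous function $\lambda_t>0$, and $Q$-matrices $\L_t$ that are continuous in $t$ and satisfy $\mu_t(x)\L_t(x,y)=\mu_t(y)\L_t(y,x)$. Put $H_t=-\frac{\partial}{\partial t}\log\mu_t$. The propagators $q_{s,t}$, $0\le s\le t$, are defined by
\begin{equation}\label{eq:BWE}
-\frac{\partial}{\partial s}q_{s,t}f=\lambda_s\L_sq_{s,t}f-H_sq_{s,t}f,\qquad q_{t,t}f=f.
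\end{equation}
Let $\EE_t$ be the Dirichlet form of $\L_t$ on $L^2(\mu_t)$. Let $A_t\in\R$ and $B_t\in[0,\infty]$ be constants, measurable in $t$, such that
\begin{equation}\label{eq:AB}
-\int H_tf^2\,d\mu_t\le A_t\,\EE_t(f),\qquad
\Big|\int H_tf\,d\mu_t\Big|^2\le B_t\,\EE_t(f)
\end{equation}
for all $f$ with $\int f\,d\mu_t=0$. The value $B_t=\infty$ means that the second inequality is not assumed.

The main result of \cite{EM}, Theorem 6 there, states that $\|q_{s,t}f\|_{L^p(\mu_s)}\le2^{1/4}\|f\|_{L^p(\mu_t)}$ if $p\ge2$ and
\begin{equation}\label{eq:EM}
\lambda_s\ \ge\ \frac p4A_s+\frac{p(p+3)}4\,t\,B_s\qquad\forall s\in[0,t].
\end{equation}
Thus the rate of MCMC moves has to increase with the horizon $t$. We shall only assume that, for some $\kappa>0$,
\begin{equation}\label{eq:H}
\lambda_s\ \ge\ \kappa A_s\qquad\forall s\in[0,t].
\end{equation}
Our first main result, Theorem \ref{thm:main}, says that for $1<p<\infty$ and $\kappa>p/2$ this implies
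\[
\|q_{s,t}f\|_{L^p(\mu_s)}^p\ \le\ \|f\|_{L^p(\mu_t)}^p+C(p,\kappa)\,\|f\|_{L^1(\mu_t)}^p .
\]
Neither $B_s$ nor $t$ nor a spectral gap enters the hypothesis or the constant.

The threshold $p/2$ is optimal, and we can describe completely what happens below it. Define the \emph{action}
\[
K_t:=\int_0^t\frac{B_s}{\lambda_s}\,ds .
\]
For $K\in(0,\infty]$, let $N_p(\kappa,K)$ be the supremum of the norms of $q_{s,t}:L^p(\mu_t)\to L^p(\mu_s)$ over all models and all $s\le t$ such that \eqref{eq:H} holds and $K_t\le K$. Set $\gamma=\max(1,2\kappa)$. Theorems \ref{thm:main}, \ref{thm:upper} and \ref{thm:lower} show that, for all $1<p<\infty$, $\kappa>0$ and $K\ge2$,
\begin{equation}\label{eq:phase}
N_p(\kappa,K)^p\ \asymp\
\begin{cases}
1, & \kappa>p/2,\\
\log K, & \kappa=p/2,\\
K^{(p-\gamma)/(4\kappa-\gamma)}, & p/4\le\kappa<p/2,\\
\infty, & \kappa<p/4.
\end{cases}
\end{equation}
Here $\asymp$ stands for upper and lower bounds with constants depending only on $p$ and $\kappa$. We do not optimize these constants, but we prove in Corollary \ref{cor:const} that
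\[
\sup_{p>1}N_p(p,\infty)<\infty,\qquad \lim_{\kappa\to\infty}N_p(\kappa,\infty)=2^{1-1/p}.
\]
So for $p\ge2$ the particular constant $2^{1/4}$ cannot follow from \eqref{eq:H} alone. Proposition \ref{prop:small} obtains a smaller constant under a condition that is weaker than \eqref{eq:EM} and linear in $p$.

\begin{rmk}
(i) The time-uniform $L^p$ bounds for these propagators that we know of rely on global mixing. Theorem 8 of \cite{EM} gives exponential decay for functions of mean zero when $\lambda_s$ also dominates a multiple of the inverse spectral gap. Schweizer \cite{Schw} proves horizon-independent bounds in discrete time, on general state spaces, from spectral gaps and upper bounds on relative densities.

(ii) With the optimal $B_s$ and constant $\lambda$, the quantity $K_t$ is, up to normalization, the discrete action of He, Jiang, Lei, Wang and Zhang \cite{HJLWZ}. Building on work of Guo, Tao and Chen \cite{GTC} for diffusions, they use it to bound the error of simulated annealing in relative entropy. The last line of \eqref{eq:phase} holds for every $K>0$, so the action alone controls no $L^p$ norm with $p>1$.

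(iii) The threshold $p/4$ comes from the usual energy estimate for $(q_{s,t}f)^{p/2}$, as in \cite{EM} and in the $L^p$ theory of form-bounded perturbations, see e.g.\ \cite{LSV}. In that estimate $B_s$ pays for the fact that $(q_{s,t}f)^{p/2}$ is not centered. Our main device is to center this function by winding it around the origin of the complex plane, in such a way that its squared modulus changes only by an additive constant. Such a constant is invisible to $H_s$. The winding is possible when the $(p/2)$-th moment is large, which is why the threshold doubles.
\end{rmk}

\begin{ex}
The running example of \cite{EM} is the Random Walk Metropolis chain on $\{0,\dots,n\}$, where $\mu_0$ is uniform, only the weights of the two endpoints vary, and $|H_t|\le1$. It is shown there that one can take $A_t=4(n+1)$ and $B_t=8(n+1)$, whereas the inverse spectral gap has order $n^2$. Condition \eqref{eq:EM} then reads $\lambda_s\ge(1+2(p+3)t)\,p(n+1)$. By Corollary \ref{cor:const}, the condition $\lambda_s\ge4p(n+1)$ bounds the $L^p$ norms by a universal constant for all times.
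\end{ex}

Section \ref{sec:prelim} introduces the convex functionals that we work with. The time-uniform estimate is proved in Section \ref{sec:glob}, and the estimates involving the action in Section \ref{sec:action}. Section \ref{sec:lower} constructs the models that give the lower bounds in \eqref{eq:phase}. Their Poincar\'e inequalities are checked in the Appendix.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\ip f\nu=\sum_xf(x)\nu(x)$, $x\wedge c=\min(x,c)$, $x\vee c=\max(x,c)$, and $\dot\mu_s=\frac{\partial}{\partial s}\mu_s=-H_s\mu_s$. Note that $\ip1{\dot\mu_s}=0$. In particular, the second inequality in \eqref{eq:AB} holds for all $f$. The Dirichlet form is
\[
\EE_s(f,g)=-\ip{f\L_sg}{\mu_s}=\frac12\sum_{x,y}(f(y)-f(x))(g(y)-g(x))\,\mu_s(x)\L_s(x,y),
\]
and $\EE_s(f)=\EE_s(f,f)$. For complex $f$ we set $\EE_s(f)=\EE_s(\re f)+\EE_s(\im f)$. Applying \eqref{eq:AB} and \eqref{eq:H} to real and imaginary parts gives
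\begin{equation}\label{eq:HC}
\kappa\,\ip{|g|^2}{\dot\mu_s}\le\lambda_s\,\EE_s(g)\qquad\text{for all }g:S\to\mathbb C\text{ with }\ip g{\mu_s}=0 .
\end{equation}

The operators $q_{s,t}$ preserve positivity and satisfy $\ip{q_{s,t}f}{\mu_s}=\ip f{\mu_t}$, see \cite[Proposition 2]{EM}. Hence they are contractions on $L^1$, their $L^p$ norms are at least $1$, and $|q_{s,t}f|\le q_{s,t}|f|$. In all proofs of upper bounds we therefore fix $t$ and assume that
\begin{equation}\label{eq:norm}
f\ge0,\qquad u_s:=q_{s,t}f,\qquad\ip{u_s}{\mu_s}=1\quad\forall s\in[0,t].
\end{equation}

The next lemma is standard. Its second part is the argument behind the Stroock-Varopoulos inequality.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For $F\in C^1([0,\infty))$,
\[
\frac{d}{ds}\ip{F(u_s)}{\mu_s}=\lambda_s\EE_s(u_s,F'(u_s))-\ip{u_sF'(u_s)-F(u_s)}{\dot\mu_s}.
\]
\item[(ii)] Let $\phi:[0,\infty)\to\mathbb C$ and $G:[0,\infty)\to\R$ be locally absolutely continuous, with $|\phi'|^2\le G'$ a.e. Then $\EE_s(\phi(u))\le\EE_s(u,G(u))$ for all $u\ge0$.
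\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:BWE} and $\dot\mu_s=-H_s\mu_s$. For (ii), the Cauchy-Schwarz inequality gives $|\phi(y)-\phi(x)|^2\le(y-x)(G(y)-G(x))$.
\end{proof}

Fix $\kappa>1/4$. Consider functions
\[
\Psi(x)=x^\rho\ell(x),\qquad1<\rho\le4\kappa,
\]
where $\ell:[0,\infty)\to[1,2]$ is non-increasing and $C^1$, and $\Psi'>0$ on $(0,\infty)$. Given $\Lambda\ge1$, set
\[
\sigma(x)=\frac{x\Psi'(x)}{\Psi(x)}\in(0,\rho],\qquad
\omega(x)=\Big(\frac{\sigma(x)(4\kappa-\sigma(x))}{4(1+\Lambda)}\Big)^{1/2}.
\]
We call $\Psi$ \emph{admissible}, with parameters $\Lambda$ and $b_0>2$, if for each $b\ge b_0$ there is $b^*>b$ such that
\begin{equation}\label{eq:adm}
\int_b^{b^*}\omega(x)\,\frac{dx}x\ge\frac{3\pi}2,\qquad\Psi(b^*)\le\Lambda\,b(b-2)\,\Psi(b).
\end{equation}
In this case we put
\[
M:=2b_0\,(\Lambda\Psi(b_0))^{1/2}.
\]

\begin{lemma}\label{lem:adm}
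\begin{itemize}
\item[(i)] If $1<\rho<4\kappa$, then $\Psi(x)=x^\rho$ is admissible for any $\Lambda\ge1$, with
\[
b_0=1+\Big(1+\frac1\Lambda\exp\Big(3\pi\sqrt{\frac{(1+\Lambda)\rho}{4\kappa-\rho}}\,\Big)\Big)^{1/2}.
\]
\item[(ii)] If $\rho=4\kappa>1$, then $\Psi(x)=x^\rho\big(1+(\log(e+x))^{-1/2}\big)$ is admissible, with $\Lambda=1$ and some $b_0=b_0(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the function $\omega$ is constant. Take $b^*=b\,e^{3\pi/(2\omega)}$. Then $\Psi(b^*)/\Psi(b)=\Lambda b_0(b_0-2)$.

In (ii), with $L=\log(e+x)$, we have
\[
\rho-\sigma(x)=\frac{x}{e+x}\cdot\frac1{2(L^{3/2}+L)}\le\frac14 .
\]
So $\sigma>3/4$, and for large $x$ the function $\omega$ is at least a positive multiple of $(\log x)^{-3/4}$. Take $b^*=b^{1+1/\rho}$. The integral in \eqref{eq:adm} is then at least a positive multiple of $(\log b)^{1/4}$, and $\Psi(b^*)\le b\Psi(b)$. Thus \eqref{eq:adm} holds for all large $b$.
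\end{proof}

To $\Psi$ we associate the convex function $\Phi(x)=x\int_0^x\Psi(y)y^{-2}\,dy$. It satisfies $x\Phi'-\Phi=\Psi$ and $\Phi''=\Psi'/x=\sigma\Psi/x^2$, and
\begin{equation}\label{eq:Phi}
1\le\frac{(\rho-1)\Phi(x)}{x^\rho}\le2,\qquad
1\le\frac{(\rho-1)\Phi'(x)}{\rho x^{\rho-1}}\le2,\qquad
0<\Phi''(x)\le2\rho x^{\rho-2}.
\end{equation}
For $0<c<\infty$ let $\Phi_c(x)=\Phi(x\wedge c)+\Phi'(c)(x-c)^+$, and let $\Phi_\infty=\Phi$. By Lemma \ref{lem:basic}~(i),
\begin{equation}\label{eq:D}
D_s(c):=\frac d{ds}\ip{\Phi_c(u_s)}{\mu_s}=\lambda_s\EE_s(u_s,\Phi_c'(u_s))-\ip{\Psi(u_s\wedge c)}{\dot\mu_s}.
\end{equation}
We measure the tail of $u_s$ at level $c<\infty$ by
\[
V_s(c):=\frac{\ip{\Phi_c(u_s)}{\mu_s}}{\Phi'(c)} .
\]
Since $\Phi_c(x)\le\Phi'(c)x$, we have $0\le V_s(c)\le1$. By \eqref{eq:Phi}, the function $\Phi_c(x)/\Phi'(c)$ lies within a factor $2$ of $(x-c)^++(x\wedge c)^\rho/(\rho c^{\rho-1})$, and the two agree if $\ell\equiv1$. Integration in $c$ shows that, for $1<p<\rho$,
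\begin{equation}\label{eq:layer}
\int_0^\infty V_s(c)\,c^{p-2}\,dc=\frac{\rho-1}{p(p-1)(\rho-p)}\,\ip{u_s^p}{\mu_s}\qquad\text{if }\ell\equiv1 .
\end{equation}
For general $\ell$ the two sides agree up to a factor between $1/2$ and $2$.

\section{Time-uniform $L^p$ estimates}\label{sec:glob}

We use the Poincar\'e-Miranda theorem (see \cite{Kulpa}) in the following form. Let $F_1,F_2$ be continuous real functions on a closed rectangle. If $F_1\le0$ on the left side, $F_1\ge0$ on the right side, $F_2\le0$ on the bottom and $F_2\ge0$ on the top, then $F_1$ and $F_2$ have a common zero.

The following lemma is the central step.

\begin{lemma}\label{lem:spiral}
Assume \eqref{eq:H}, and let $\Psi$ be admissible, $s\in[0,t]$ and $c\in(0,\infty]$. If
\[
\ip{\Psi(u_s\wedge c)^{1/2}}{\mu_s}\ge M,
\]
then $D_s(c)\ge0$.
\end{lemma}

\begin{proof}
We omit the index $s$. For $b\ge b_0$ and $\alpha\in[-\pi/2,0]$ define
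\[
a=(\Lambda\Psi(b))^{1/2},\quad
\theta(x)=\pi\wedge\Big(\alpha+\int_b^{x\vee b}\omega(y)\frac{dy}y\Big),\quad
\phi(x)=(\Psi(x)+a^2)^{1/2}e^{i\theta(x)}.
\]
On $(0,b)$ we have $\theta'=0$. On $(b,\infty)$ we have $|\theta'|\le\omega/x$ and $\Psi+a^2\le(1+\Lambda)\Psi$. Hence, almost everywhere,
\begin{equation}\label{eq:speed}
|\phi'|^2=\frac{\Psi'^2}{4(\Psi+a^2)}+(\Psi+a^2)\theta'^2
\le\frac{\Psi}{x^2}\Big(\frac{\sigma^2}4+(1+\Lambda)\omega^2\Big)=\kappa\Phi''.
\end{equation}
Moreover, by \eqref{eq:adm},
\begin{equation}\label{eq:shape}
\phi=|\phi|e^{i\alpha}\text{ on }[0,b],\qquad
a\le|\phi|\le a(b-1)\text{ on }[0,b^*],\qquad
\phi=-|\phi|\text{ on }[b^*,\infty).
\end{equation}

Fix $b_1>b_0\vee\max u$. The function $F(b,\alpha)=\ip{\phi(u\wedge c)}\mu$ is continuous on $[b_0,b_1]\times[-\pi/2,0]$. We examine the four sides of this rectangle.

If $b=b_0$, then \eqref{eq:shape} gives $\re\phi\le2ab_0-|\phi|\le M-\Psi^{1/2}$ everywhere. So $\re F\le0$ by hypothesis.

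If $b=b_1$, then $\phi(u\wedge c)$ has argument $\alpha$ on all of $S$. So $\re F\ge0$.

If $\alpha=-\pi/2$, then $\im\phi\le-a$ on $[0,b]$ and $\im\phi\le a(b-1)$ everywhere. Markov's inequality and \eqref{eq:norm} give $\mu(u>b)\le1/b$. So
\[
\im F\le-a(1-1/b)+a(b-1)/b=0 .
\]

If $\alpha=0$, then $0\le\theta\le\pi$. So $\im F\ge0$.

By the Poincar\'e-Miranda theorem we can choose $(b,\alpha)$ such that $\phi(u\wedge c)$ has mean zero. We now use, in this order, $\ip1{\dot\mu}=0$, \eqref{eq:HC}, and Lemma \ref{lem:basic}~(ii) together with \eqref{eq:speed}:
\[
\ip{\Psi(u\wedge c)}{\dot\mu}=\ip{|\phi(u\wedge c)|^2}{\dot\mu}
\le\frac\lambda\kappa\,\EE(\phi(u\wedge c))\le\lambda\,\EE(u,\Phi_c'(u)).
\]
In view of \eqref{eq:D}, this is the claim.
\end{proof}

The hypothesis of Lemma \ref{lem:spiral} holds wherever $c\mapsto V_s(c)$ decreases steeply enough. This allows us to apply a maximum principle in the two variables $(s,c)$.

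\begin{prop}\label{prop:tail}
Assume \eqref{eq:H}, and let $\Psi$ be admissible with $\rho>2$. Then
\[
V_s(c)\le V_t(c)+\frac{8M}{\rho-2}\,c^{1-\rho/2}\qquad\forall s\in[0,t],\ c>0.
\]
\end{prop}

\begin{proof}
The function $V_s$ is continuously differentiable in $c$. By \eqref{eq:Phi},
\begin{equation}\label{eq:slope}
\begin{split}
-V_s'(c)=\frac{\Phi''(c)}{\Phi'(c)^2}\ip{\Phi(u_s\wedge c)}{\mu_s}
&\le4c^{-\rho}\ip{(u_s\wedge c)^\rho}{\mu_s}\\
&\le4c^{-\rho/2}\ip{\Psi(u_s\wedge c)^{1/2}}{\mu_s}.
\end{split}
\end{equation}
The equality also shows that $V_s$ is non-increasing. Fix $c_1>0$ and $\eps>0$, and put
\[
Z(s,c)=V_s(c)-\frac{8M}{\rho-2}c^{1-\rho/2}-\eps(t-s),\qquad(s,c)\in[0,t]\times[c_1,\infty).
\]
Suppose that $\sup Z>V_t(c_1)$. Since $u$ is bounded on $[0,t]\times S$, we have $V_s(c)\to0$ as $c\to\infty$, uniformly in $s$. The supremum is positive, so it is attained at some point $(s,c)$. Here $s<t$, because $Z(t,\cdot)\le V_t(c_1)$.

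Both right partial derivatives of $Z$ at this point are non-positive. The one in $c$ gives $-V_s'(c)\ge4Mc^{-\rho/2}$. By \eqref{eq:slope} and Lemma \ref{lem:spiral}, it follows that $D_s(c)\ge0$. But then $\partial_sZ=D_s(c)/\Phi'(c)+\eps>0$, a contradiction.

Thus $Z(s,c_1)\le V_t(c_1)$ for all $s$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

Integrating over the levels gives our first main result.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $\kappa>p/2$. There is a constant $C(p,\kappa)<\infty$ with the following property. If $t\ge0$ and $\lambda_s\ge\kappa A_s$ for all $s\in[0,t]$, then
\[
\|q_{s,t}f\|_{L^p(\mu_s)}^p\ \le\ \|f\|_{L^p(\mu_t)}^p+C(p,\kappa)\,\|f\|_{L^1(\mu_t)}^p
\]
for all $s\in[0,t]$ and $f:S\to\R$. Explicitly, for any $\rho\in(2p,4\kappa)$ and $\Lambda\ge1$, and with $b_0$ as in Lemma \ref{lem:adm}~(i), one can take
\begin{equation}\label{eq:const}
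C(p,\kappa)=\frac{p(\rho-2)}{\rho-2p}\,c_0^{p-1},\qquad
c_0=\Big(\frac{16\Lambda^{1/2}b_0^{1+\rho/2}}{\rho-2}\Big)^{2/(\rho-2)}.
\end{equation}
\end{thm}

\begin{proof}
Take $\Psi(x)=x^\rho$. Proposition \ref{prop:tail} and the bound $V_s\le1$ yield
\[
V_s(c)\le V_t(c)+\min\big(1,(c/c_0)^{1-\rho/2}\big).
\]
Multiply by $c^{p-2}$ and integrate. By \eqref{eq:layer}, and since $\rho-p<\rho-1$,
\[
\ip{u_s^p}{\mu_s}\le\ip{f^p}{\mu_t}+p(p-1)\,c_0^{p-1}\Big(\frac1{p-1}+\frac2{\rho-2p}\Big)
=\ip{f^p}{\mu_t}+C(p,\kappa).
\]
This is the assertion under the normalization \eqref{eq:norm}.
\end{proof}

\begin{coroll}\label{cor:const}
\begin{itemize}
\item[(i)] $\sup_{1<p<\infty}N_p(p,\infty)<\infty$.
\item[(ii)] For $1<p<\infty$, $N_p(\kappa,\infty)$ decreases to $2^{1-1/p}$ as $\kappa\to\infty$.
\end{itemize}
\end{coroll}

\begin{proof}
For $\kappa\ge p$ we may choose $\rho=3p$ in \eqref{eq:const}, which gives
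\begin{equation}\label{eq:Np}
N_p(\kappa,\infty)\le\big(1+(3p-2)c_0^{p-1}\big)^{1/p}.
\end{equation}
If $\kappa=p$ and $\Lambda=1$, then $b_0$ does not depend on $p$, and $c_0\le256\,b_0^5$. This proves (i).

For (ii), apply \eqref{eq:Np} with an exponent $P>p$ and with $\Lambda=P$. As $\kappa\to\infty$, $b_0$ tends to $1+(1+1/P)^{1/2}$. If afterwards $P\to\infty$, then $c_0$ and the right-hand side of \eqref{eq:Np} both tend to $2$. Riesz-Thorin interpolation with the $L^1$ bound gives
\[
N_p(\kappa,\infty)\le N_P(\kappa,\infty)^{(1-1/p)/(1-1/P)}.
\]
So the limit in (ii) is at most $2^{1-1/p}$.

Conversely, let $S=\{0,1\}$ and $\L_s=0$, and let $\mu_s(1)$ increase from $1/2$ to $1-\eta$ on $[0,1]$. Every centered function is a multiple of $g=\mathbf 1_{\{1\}}-\mu_s(1)$, and
\[
\ip{g^2}{\dot\mu_s}=\dot\mu_s(1)\big(\mu_s(0)^2-\mu_s(1)^2\big)\le0 .
\]
Hence we can take $A_s=0$, and \eqref{eq:H} holds for every $\kappa$. Since $q_{0,1}\mathbf 1_{\{1\}}=2(1-\eta)\mathbf 1_{\{1\}}$, the norm of $q_{0,1}$ is at least $(2(1-\eta))^{1-1/p}$. Now let $\eta\downarrow0$.
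\end{proof}

\begin{rmk}
Theorem \ref{thm:main} fails at $\kappa=p/2$, by Theorem \ref{thm:lower} below, but a time-uniform estimate of weak type survives. Take $\Psi$ from Lemma \ref{lem:adm}~(ii), so that $\rho=2p$. We have $c\,\mu_s(u_s>2c)\le V_s(c)$ and $V_t(c)\le2c^{1-p}\ip{f^p}{\mu_t}$. Therefore, by Proposition \ref{prop:tail}, the condition $\lambda_s\ge\frac p2A_s$ on $[0,t]$ implies
\[
\sup_{c>0}\,c^p\,\mu_s(|q_{s,t}f|>c)\le C(p)\,\|f\|^p_{L^p(\mu_t)}.
\]
\end{rmk}

\section{$L^p$ estimates in terms of the action}\label{sec:action}

We now turn to the range $p/4\le\kappa\le p/2$. The second inequality in \eqref{eq:AB} will be used to cover the case in which Lemma \ref{lem:spiral} does not apply.

\begin{prop}\label{prop:action}
Assume \eqref{eq:H} with $\kappa>1/4$, and let $\Psi$ be as in Lemma \ref{lem:adm}~(ii). Then
\[
\ip{\Phi_c(u_s)}{\mu_s}\le\ip{\Phi_c(f)}{\mu_t}+C(\kappa)(1+K_t)\qquad\forall s\in[0,t],\ c\in[3,\infty].
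\]
\end{prop}

\begin{proof}
We may assume that $K_t<\infty$. All constants in this proof depend only on $\kappa$. Fix a time $s$ with $B_s<\infty$, omit it from the notation, and put $E=\EE(u,\Phi_3'(u))\ge0$. We claim that
\begin{equation}\label{eq:claim}
-D(c)\le C_1(\lambda E+B/\lambda).
\end{equation}
Let $g(x)=\Psi(x\wedge c)^{1/2}$. Then $g'^2=\sigma\Phi_c''/4\le\kappa\Phi_c''$ a.e. If $\ip{g(u)}\mu\ge M$, then \eqref{eq:claim} follows from Lemma \ref{lem:spiral}.

Otherwise, let $\eta(x)=1\wedge(3-x)^+$. Markov's inequality gives $\ip{\eta(u)}\mu\ge1/2$. Hence there is $\zeta\in[0,2M]$ such that $\phi=g-\zeta\eta$ satisfies $\ip{\phi(u)}\mu=0$. Put $h=g^2-\phi^2=2\zeta g\eta-\zeta^2\eta^2$. On $(0,2)$ we have $\phi'=g'$ and $h'=2\zeta g'$. On $(2,3)$ both derivatives are bounded, and $\Phi''$ is bounded away from zero. On $(3,\infty)$ we have $\phi'=g'$ and $h'=0$. Consequently
\[
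\phi'^2\le\kappa\Phi_c''+C\Phi_3'',\qquad h'^2\le C\Phi_3''\qquad\text{a.e.}
\]
By \eqref{eq:HC}, \eqref{eq:AB} and Lemma \ref{lem:basic}~(ii),
\begin{align*}
\ip{g(u)^2}{\dot\mu}&\le\frac\lambda\kappa\EE(\phi(u))+\big(B\,\EE(h(u))\big)^{1/2}\\
&\le\lambda\EE(u,\Phi_c'(u))+C\lambda E+C(BE)^{1/2}.
\end{align*}
Since $2(BE)^{1/2}\le\lambda E+B/\lambda$, this proves \eqref{eq:claim}.

On $(0,3)$ we have $\Psi'^2=\sigma\Psi\Phi''\le C\Phi''$. So \eqref{eq:D}, \eqref{eq:AB} and Lemma \ref{lem:basic}~(ii) also give
\[
-D(3)\le-\lambda E+C(BE)^{1/2}\le-\lambda E/2+CB/\lambda .
\]
Combining the two estimates, we obtain $-D(c)-2C_1D(3)\le CB/\lambda$. It remains to integrate from $s$ to $t$, using that $0\le\ip{\Phi_3(u_r)}{\mu_r}\le\Phi'(3)$ for all $r$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $1<p<\infty$, $p/4\le\kappa\le p/2$ and $\gamma=\max(1,2\kappa)$. There is a constant $C=C(p,\kappa)$ such that, for all $K\ge2$,
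\[
N_p(\kappa,K)^p\le
\begin{cases}
C\log K,&\kappa=p/2,\\
C\,K^{(p-\gamma)/(4\kappa-\gamma)},&p/4\le\kappa<p/2.
\end{cases}
\]
\end{thm}

\begin{proof}
Take $\Psi$ from Lemma \ref{lem:adm}~(ii), with $\rho=4\kappa$. Note that $\ip{f^p}{\mu_t}\ge1$ by \eqref{eq:norm}. If $p=\rho$, the claim follows from \eqref{eq:Phi} and Proposition \ref{prop:action} with $c=\infty$.

Let $p<\rho$. We combine the bound $V_s\le1$, Proposition \ref{prop:tail} (if $\rho>2$), and Proposition \ref{prop:action} (for $c\ge3$). This gives
\[
V_s(c)\le V_t(c)+C\min\big(1,\,c^{1-\gamma},\,Kc^{1-\rho}\big)\qquad\forall c>0 .
\]
Integrate against $c^{p-2}\,dc$, splitting the range at $1$ and at $c_*=K^{1/(\rho-\gamma)}$. By \eqref{eq:layer} and the sentence following it,
\[
\ip{u_s^p}{\mu_s}\le4\ip{f^p}{\mu_t}+C\Big(1+\int_1^{c_*}c^{p-\gamma-1}\,dc+c_*^{p-\gamma}\Big).
\]
We have $p=\gamma$ if $\kappa=p/2$, and $p>\gamma$ otherwise. Both assertions follow.
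\end{proof}

For small action one can get explicit constants close to $1$. The differential inequality in the next proof is the one from \cite[Proposition 5]{EM}. We close it by H\"older's inequality, in place of the dyadic induction on $p$ used there.

\begin{prop}\label{prop:small}
Let $p\ge2$ and $p'=p/(p-1)$, and assume that $\lambda_s\ge pA_s/4$ on $[0,t]$. Then, with the convention $0/0=0$,
\[
\|q_{s,t}f\|_{L^p(\mu_s)}^{p'}\le\|f\|_{L^p(\mu_t)}^{p'}+\|f\|_{L^1(\mu_t)}^{p'}\int_s^t\frac{pB_r}{4\lambda_r-pA_r}\,dr .
\]
In particular, if $\lambda_s\ge\frac p4A_s+\frac32(p-1)tB_s$ on $[0,t]$, then
\[
\|q_{s,t}f\|_{L^p(\mu_s)}\le\min\Big(\frac76\|f\|_{L^p(\mu_t)},\ \|f\|_{L^p(\mu_t)}+\|f\|_{L^1(\mu_t)}\Big).
\]
\end{prop}

\begin{proof}
Let $g=u_s^{p/2}$ and $y_s=\ip{u_s^p}{\mu_s}$. Lemma \ref{lem:basic}, and \eqref{eq:AB} applied to $g-\ip g{\mu_s}$, give
\[
-\frac{\dot y_s}{p-1}\le-\Big(\frac{4\lambda_s}p-A_s\Big)\EE_s(g)+2\ip g{\mu_s}\big(B_s\EE_s(g)\big)^{1/2}
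\le\frac{pB_s}{4\lambda_s-pA_s}\ip g{\mu_s}^2 .
\]
By H\"older's inequality and \eqref{eq:norm}, $\ip g{\mu_s}^2\le y_s^{(p-2)/(p-1)}$. Hence
\[
-\frac d{ds}\,y_s^{1/(p-1)}\le\frac{pB_s}{4\lambda_s-pA_s},
\]
and the first assertion follows by integration. Under the second hypothesis the integral is at most $p'/6\le1$, and $1+p'/6\le(7/6)^{p'}$.
\end{proof}

Since $\frac32(p-1)<\frac14p(p+3)$ and $7/6<2^{1/4}$, this proposition contains both parts of \cite[Theorem 6]{EM}.

\section{Optimality of the estimates}\label{sec:lower}

The models in this section have one heavy site and many light ones. The light sites pass one after another through a chain on which $q_{s,t}f$ grows geometrically, and on which the first inequality in \eqref{eq:AB} reduces to an almost critical Hardy inequality. At the end of the chain they are put aside, and keep only a weak connection to the heavy site.

\begin{prop}\label{prop:constr}
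Let $p>1$, $\kappa>0$ and $\rho>\max(1,4\kappa)$. Let $k_1>\dots>k_J$ be positive integers and $R_j=e^{k_j}$. Let $m_1,\dots,m_J>0$ satisfy
\begin{equation}\label{eq:m}
m_{j+1}\ge4m_j,\qquad m_j\le R_j^{-\rho/2},\qquad m:=\sum_jm_j\le\frac14 .
\end{equation}
Then, with $K=5\sum_jm_jR_j^\rho$ and a constant $C$ depending only on $p$ and $\kappa$,
\[
N_p(\kappa,K)^p\ge C^{-1}(1-1/\rho)^p\,\min\Big(m^{1-p},\ \sum_jm_jR_j^p\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: reversal of time.} We work with a time $\tau\in[0,T]$, where $T\in\mathbb N$. We shall define probability measures $w_\tau$ of full support, continuous in $\tau$, and symmetric conductances $c_\tau(i,i')\ge0$. Between consecutive integers both will be smooth in $\tau$, up to the endpoints. Put
\[
\nu_\tau=-\frac{\partial w_\tau}{\partial\tau},\qquad
\DD_\tau(g)=\frac12\sum_{i,i'}c_\tau(i,i')(g(i)-g(i'))^2 .
\]
Let $U$ be the continuous solution of
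\begin{equation}\label{eq:U}
\frac{\partial}{\partial\tau}\big(w_\tau(i)U_\tau(i)\big)=\sum_{i'}c_\tau(i,i')\big(U_\tau(i')-U_\tau(i)\big),\qquad U_0=f .
\end{equation}
For a certain $\eps>0$ we shall have, at all non-integer times,
\begin{equation}\label{eq:goal}
\kappa\ip{g^2}{\nu_\tau}\le\DD_\tau(g),\qquad\ip g{\nu_\tau}^2\le5\eps\,\DD_\tau(g)\qquad\text{whenever }\ip g{w_\tau}=0 .
\end{equation}

These data give a model as follows. Let $\vartheta(s)=T-s-\frac1{2\pi}\sin(2\pi(T-s))$, and set
\[
\lambda_s=1,\qquad\mu_s=w_{\vartheta(s)},\qquad
\L_s(i,i')=|\vartheta'(s)|\,\frac{c_{\vartheta(s)}(i,i')}{\mu_s(i)}\quad(i\ne i').
\]
For $s>T$ put $\mu_s=\mu_T$ and $\L_s=0$. The derivative $\vartheta'$ vanishes whenever $\vartheta$ is an integer, so $\mu_s$ is $C^1$ and $\L_s$ is continuous. By \eqref{eq:BWE}, $q_{s,T}f=U_{\vartheta(s)}$. By \eqref{eq:goal} we can take $A_s=1/\kappa$ and $B_s=5\eps|\vartheta'(s)|$. Thus \eqref{eq:H} holds and $K_T=5\eps T$.

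\smallskip
\emph{Step 2: the construction.} There are three parameters, chosen in this order: a small $h>0$ with $1/h\in\mathbb N$, a small $\eps>0$, and a large $\Gamma$. Set
\[
z=e^h,\qquad y=z^{\rho/2},\qquad n_j=k_j/h,\qquad a=\frac{(\rho-1)h}{(z-1)(z^{\rho-1}-1)} .
\]
As $h\to0$, we have $ah\to1$ and $(y-1)/h\to\rho/2$. Since $\rho>\max(1,4\kappa)$, we can fix $h\le1/2$ such that
\begin{equation}\label{eq:h}
a(y-1)^2>\kappa\rho h,\qquad
\frac{(\rho h)^2}{(1-y^{-1})^2(1-y^{-2})}\le4ay,\qquad
1-\frac{z^{2(\rho-1)}}\rho\ge\frac{1-1/\rho}2 .
\end{equation}
Let $T_j=\lfloor m_jR_j^\rho/\eps\rfloor$ and $T=\sum_jT_j$, so that $5\eps T\le K$. Divide $(0,T]$ into consecutive left-open intervals of lengths $T_1,\dots,T_J$, called \emph{stages}.

Let $S=\{0,1,\dots,n_1+T\}$. A site $i\ge1$ has \emph{position} $x_i(\tau)=n_1+\tau-i$ until it stops. It can stop in two ways.
\begin{itemize}
\item If it reaches position $n_j$ during stage $j$, it becomes a \emph{stored site of type $j$}.
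\item If its position at the end of stage $j<J$ lies in $[n_{j+1},n_j)$, it is \emph{discarded}.
\end{itemize}
Exactly $T_j$ sites get type $j$. At a non-integer time in stage $j$, each of the intervals $(-1,0),(0,1),\dots,(n_j-1,n_j)$ contains exactly one moving site, and there are none above $n_j$. The moving sites with positive position form the \emph{chain}. The moving sites with negative position and the discarded sites are called \emph{anchored}.

For $i\ge1$ let $w_\tau(i)=\eps z^{-\rho|x_i(\tau)|}$ until $i$ stops, and keep this weight constant afterwards. The stored sites of type $j$ have total weight at most $T_j\eps R_j^{-\rho}\le m_j$. At time $T$ this weight is at least $m_j/2$, if $\eps$ is small. The moving and discarded sites have total weight at most $\eps(2/(1-z^{-\rho})+n_1)$. So, for small $\eps$,
\begin{equation}\label{eq:light}
\sum_{i\ge1}w_\tau(i)\le2m\le\frac12 .
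\end{equation}
The site $0$ carries the remaining weight.

In stage $j$ the non-zero conductances are the following:
\begin{itemize}
\item $\eps az^{-\rho x}$ between moving sites at positions $x$ and $x+1$, for $-1<x<n_j-1$;
\item $\delta_{lj}\,w_\tau(i)$ between $0$ and a stored site $i$ of type $l\le j$, where $\delta_{lj}=9\kappa^2\eps(m_lm_j)^{1/2}$;
\item $\Gamma$ between $0$ and each anchored site.
\end{itemize}
Lemma \ref{lem:app} in the Appendix shows that \eqref{eq:goal} holds for all large $\Gamma$.

\smallskip
\emph{Step 3: a subsolution.} For $x\le n_j$ let
\[
v_j(x)=z^x-\rho^{-1}z^{(1-\rho)(n_j-2)}\,z^{\rho x}.
\]
By \eqref{eq:h}, $\frac12(1-1/\rho)z^x\le v_j(x)\le z^x$. Moreover, $v_{j+1}\le v_j$, and $v_j$ is non-increasing on $[n_j-2,n_j]$.

Define $W_\tau(i)$ for $i\ge1$ as follows. For a moving site in stage $j$, $W_\tau(i)=v_j(x_i(\tau))$. For a discarded site, $W_\tau(i)=0$. For a stored site of type $l$, $W_\tau(i)$ starts from $v_l(n_l)$ and decays exponentially, at rate $\delta_{lj}$ in stage $j$. All jumps of $W$ in time are downward. We choose
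\[
f(0)=4,\qquad f(i)=v_1(x_i(0))\quad(i\ge1),
\]
and put $W_\tau(0)=U_\tau(0)$.

We claim that, if $\Gamma$ is large, then at every non-integer time with $U_\tau(0)\ge2$,
\begin{equation}\label{eq:sub}
\frac{\partial}{\partial\tau}\big(w_\tau(i)W_\tau(i)\big)\le\sum_{i'}c_\tau(i,i')\big(W_\tau(i')-W_\tau(i)\big)\qquad\forall i\ge1 .
\end{equation}
There are four cases.
\begin{itemize}
\item At a site of the chain with position $x<n_j-1$ there is equality. Indeed, for the profile $z^{\rho x}$ both sides vanish. For the profile $z^x$ they are $-\eps(\rho-1)hz^{(1-\rho)x}$ and $-\eps a(z-1)(z^{\rho-1}-1)z^{(1-\rho)x}$, which agree by the choice of $a$.
\item At the last site of the chain the left-hand side is negative, by the same computation. The right-hand side is non-negative, because $v_j$ is non-increasing on $[n_j-2,n_j]$.
\item At a stored site the right-hand side exceeds the left-hand side by $\delta_{lj}w_\tau(i)U_\tau(0)$.
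\item At an anchored site we have $W_\tau(i)\le1$, so the term $i'=0$ is at least $\Gamma$. All other terms are bounded independently of $\Gamma$ and $\tau$.
\end{itemize}
This proves \eqref{eq:sub}. The linear system \eqref{eq:U} has non-negative off-diagonal coefficients, so the comparison principle applies. It shows that $U\ge W$ on every interval $[0,\tau]$ on which $U(0)\ge2$.

\smallskip
\emph{Step 4: conclusion.} At time $0$ the sites $i\ge1$ have total weight $O(\eps)$, and $0<f\le R_1$ on them. For small $\eps$ we thus have $\|f\|_{L^p(w_0)}\le5$ and $\ip{U_\tau}{w_\tau}=\ip f{w_0}\ge3$.

Suppose that $U_\tau(0)<2$ for some $\tau$. Then $\sum_{i\ge1}w_\tau(i)U_\tau(i)\ge1$. H\"older's inequality and \eqref{eq:light} give $\ip{U_\tau^p}{w_\tau}\ge(2m)^{1-p}$.

Otherwise $U_T\ge W_T$. By \eqref{eq:m}, $\eps T_j\le1/m_j$. So the total decay exponent of a stored site of type $l$ is at most
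\[
\sum_{j\ge l}\delta_{lj}T_j\le9\kappa^2\sum_{j\ge l}(m_l/m_j)^{1/2}\le18\kappa^2 .
\]
Therefore
\[
\ip{U_T^p}{w_T}\ge\sum_l\frac{m_l}2\Big(\frac12e^{-18\kappa^2}(1-1/\rho)R_l\Big)^p .
\]
In either case the assertion follows from Step 1.
\end{proof}

\begin{thm}\label{thm:lower}
Let $1<p<\infty$, $\kappa>0$ and $\gamma=\max(1,2\kappa)$. There is a constant $C=C(p,\kappa)$ for which the following holds.
\begin{itemize}
\item[(i)] If $\kappa=p/2$, then $N_p(\kappa,K)^p\ge C^{-1}\log K$ for all $K\ge2$.
\item[(ii)] If $p/4\le\kappa<p/2$, then $N_p(\kappa,K)^p\ge C^{-1}K^{(p-\gamma)/(4\kappa-\gamma)}$ for all $K\ge2$.
\item[(iii)] If $\kappa<p/4$, then $N_p(\kappa,K)=\infty$ for all $K>0$.
\end{itemize}
In particular, $N_p(\kappa,\infty)<\infty$ if and only if $\kappa>p/2$.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:constr} three times. In (i) and (ii) we have $1-1/\rho\ge1-1/(4\kappa)>0$. Since $N_p(\kappa,K)$ is at least $1$ and non-decreasing in $K$, it suffices in these two cases to prove the bound along a geometric sequence of values of $K$.

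(i) For $J\in\mathbb N$ take
\[
k_j=2(2J+1-j),\qquad\rho=4\kappa+\frac1{4J},\qquad m_j=\frac14R_j^{-p}.
\]
Then $R_j^\rho\le eR_j^{2p}$ and $m\le e^{-2J}$, and \eqref{eq:m} holds. Also $5\sum_jm_jR_j^\rho\le5e^{4pJ}$. Hence
\[
N_p(\kappa,5e^{4pJ})^p\ge C^{-1}\min\big(e^{2(p-1)J},J/4\big),
\]
which is at least a positive multiple of $J$.

(ii) Take $J=1$, $R_1=R=e^k$, $\rho=4\kappa+1/k$ and $m=R^{-\gamma}/4$. Then \eqref{eq:m} holds, and $K=\frac{5e}4R^{4\kappa-\gamma}$. Since $\gamma(p-1)\ge p-\gamma$, we have $\min(m^{1-p},mR^p)\ge R^{p-\gamma}/4$.

(iii) Fix $K>0$ and $\rho$ with $\max(1,4\kappa)<\rho<p$. Take $J=1$, $R_1=R=e^k$ and $m=KR^{-\rho}/5$. For large $k$, \eqref{eq:m} holds. As $k\to\infty$, both $m^{1-p}$ and $mR^p$ tend to infinity.

The last assertion follows from (i)--(iii) and Theorem \ref{thm:main}.
\end{proof}

\section*{Appendix}

Here we verify the weighted Poincar\'e inequalities for the construction in Step 2 of the proof of Proposition \ref{prop:constr}. The parameters $h$ and $\eps$ are fixed.

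\begin{lemma}\label{lem:app}
If $\Gamma$ is large enough, then \eqref{eq:goal} holds for all non-integer $\tau\in[0,T]$.
\end{lemma}

\begin{proof}
We omit the index $\tau$. If $\ip gw=0$ and $d=g-g(0)$, then $g=d-\ip dw$. Since $\ip1\nu=0$, it suffices to show that the quadratic forms
\[
Q_1(d)=\DD(d)-\kappa\ip{d^2}\nu+2\kappa\ip dw\ip d\nu,\qquad Q_2(d)=5\eps\DD(d)-\ip d\nu^2
\]
are non-negative on $\{d:d(0)=0\}$.

The parameter $\Gamma$ enters only through the term $\Gamma\sum_{i\text{ anchored}}d(i)^2$ of $\DD(d)$. All other coefficients are bounded uniformly in $\tau$. It is therefore enough to prove that $Q_1$ and $Q_2$ are positive definite, uniformly in $\tau$, on the functions that also vanish at all anchored sites. Indeed, the terms involving anchored sites are then absorbed by Young's inequality when $\Gamma$ is large.

Let $d$ be such a function, let $\tau$ belong to stage $j$, and put $n=n_j$. Write $\DD(d)=\DD_{\rm ch}+\DD_{\rm st}$ for the contributions of the chain and of the stored sites. For $0\le r\le n$, let $\xi_r$ be the position of the moving site in $(r-1,r)$, and let $\psi_r$ be $y^{-\xi_r}$ times the value of $d$ at that site. Thus $\psi_0=0$. From the identity
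\[
(y\psi_r-\psi_{r-1})^2=y(\psi_r-\psi_{r-1})^2+y(y-1)\psi_r^2-(y-1)\psi_{r-1}^2
\]
we obtain the discrete Hardy inequality, in its usual ground state form,
\begin{equation}\label{eq:hardy}
\DD_{\rm ch}=\eps a\sum_{r=1}^n(y\psi_r-\psi_{r-1})^2\ge G+\eps a(y-1)^2\sum_{r=1}^n\psi_r^2,
\end{equation}
where $G=\eps ay\sum_{r=1}^n(\psi_r-\psi_{r-1})^2$.

We have $\nu=\rho h\,w$ on the chain and $\nu=0$ on the stored sites. Hence $\ip{d^2}\nu=\eps\rho h\sum_r\psi_r^2$, and
\[
Y:=\ip d\nu=\eps\rho h\sum_{r=1}^ny^{-\xi_r}\psi_r=\eps\rho h\sum_{r=1}^n(\psi_r-\psi_{r-1})\sum_{r'=r}^ny^{-\xi_{r'}}.
\]
The inner sum is at most $y^{1-r}/(1-y^{-1})$. The Cauchy-Schwarz inequality and the second condition in \eqref{eq:h} then give
\[
Y^2\le4\eps G .
\]
In particular $Q_2(d)\ge\eps\DD(d)$.

Next, let $X=\sum_{i\text{ stored}}w(i)d(i)$. By the Cauchy-Schwarz inequality and \eqref{eq:m},
\[
X^2\le\DD_{\rm st}\sum_{l\le j}\frac{m_l}{\delta_{lj}}\le\frac{2}{9\kappa^2\eps}\,\DD_{\rm st}.
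\]
Since $\ip dw=X+Y/(\rho h)$, it follows that
\[
2\kappa\ip dw\ip d\nu\ge2\kappa XY\ge-\frac{Y^2}{4\eps}-4\kappa^2\eps X^2\ge-G-\frac89\DD_{\rm st}.
\]
Together with \eqref{eq:hardy}, this yields
\[
Q_1(d)\ge\eps\big(a(y-1)^2-\kappa\rho h\big)\sum_{r=1}^n\psi_r^2+\frac19\DD_{\rm st}.
\]
By the first condition in \eqref{eq:h}, the right-hand side is positive definite on the subspace in question, uniformly in $\tau$. By \eqref{eq:hardy}, so is $\eps\DD(d)$. This completes the proof.
\end{proof}

\end{document}
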